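# A short proof that pseudocycles compute integral homology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zinger proved that the group of pseudocycles in a smooth manifold, modulo equivalence, is naturally isomorphic to its integral homology. We give a short, elementary proof. An explicit rounding of barycentric coordinates, followed by simplicial approximation, makes every pseudocycle consist of finitely many open simplices and a remainder that maps into a lower skeleton. Surjectivity and injectivity then both follow by gluing finitely many faces in pairs.

## 1. The theorem

Manifolds are smooth, Hausdorff and second countable, and have no boundary unless one is mentioned. Homology has integer coefficients, and $I=[0,1]$.

A subset $Z$ of a manifold $X$ has *dimension at most $d$*, written $\dim Z\le d$, if it lies in the image of a smooth map from a $d$-manifold. For $d<0$ this means $Z=\emptyset$. The *limit set* of a map $f:M\to X$ is
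$$\operatorname{Bd}f=\bigcap_{K\subset M\text{ compact}}\overline{f(M\setminus K)}.$$
It consists of the limits of sequences $f(p_n)$ for which $(p_n)$ has no convergent subsequence.

A *$k$-pseudocycle* is a smooth map $f:M\to X$ from an oriented $k$-manifold, with precompact image and $\dim\operatorname{Bd}f\le k-2$. An *equivalence* between $k$-pseudocycles $f_i:M_i\to X$, $i=0,1$, is a smooth map $F:W\to X$ from an oriented $(k+1)$-manifold with boundary, with precompact image, such that
$$\partial W=M_1-M_0,\qquad F|_{M_i}=f_i,\qquad \dim\operatorname{Bd}F\le k-1.$$
The equivalence classes form an abelian group $\mathcal H_k(X)$ under disjoint union. Smooth maps $X\to X'$ act on these groups by composition.

**Theorem** (Zinger [Z, Theorem 1.1]). *For every smooth manifold $X$ there are mutually inverse homomorphisms of graded groups*
$$\Phi:\mathcal H_*(X)\to H_*(X;\mathbb Z),\qquad \Psi:H_*(X;\mathbb Z)\to\mathcal H_*(X),$$
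*natural with respect to all smooth maps.*

The manifold $X$ need not be compact or orientable.

### Previous work

Pseudocycles were used by McDuff–Salamon [MS] and Ruan–Tian [RT] to define Gromov–Witten invariants. For compact $X$, Schwarz [S] showed that every pseudocycle determines an integral class and that every class arises. He used covering dimension and Alexander–Spanier homology. Kahn [K] proved the isomorphism for compact manifolds and pairs, by verifying the Eilenberg–Steenrod axioms, smoothing PL cycles and inducting over handles.

The only proof of the full statement that I know is Zinger's. Cattalani and Zinger [CZ] follow the same outline for Borel–Moore homology. That proof uses:

- triangulations transverse to a given map, which yield neighborhoods of $\operatorname{Bd}f$ with vanishing homology in high degrees;
- an oriented version of the singular complex, and its comparison with the usual one;
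- compatible, permutation-equivariant smoothing maps of simplices;
- a bordism construction showing that $\Psi$ is well defined;
- for injectivity, a second bordism, assembled from an infinite sequence of chains in shrinking neighborhoods of $\operatorname{Bd}f$.

### What is new

The proof below needs none of the first four items, and it replaces the fifth by one finite gluing. The new point is the normal form of Step 1. We move a whole neighborhood of $\operatorname{Bd}f$ into the $(k-2)$-skeleton of a fixed triangulation, after which only finitely many simplices matter. Only textbook results are quoted.

Several ideas are borrowed. Pushing a small set into a skeleton is classical, as in [FF]; Lemma 2 does it with one formula. Gluing the simplices of a cycle is also classical; see [H, §2.1] and [MS, §7.1]. The collar in Step 4 is McDuff's device, reported in [Z]. Step 2 compares classes relative to a neighborhood of the limit set, as in [Z, §3.2]. Lemma 1 uses the observation of [K, §2] that a perturbation vanishing at infinity preserves the limit set.

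## 2. Standard facts

We use collars, tubular neighborhoods, Whitney's embedding theorem, the agreement of simplicial and singular homology, and the following three theorems.

- **Triangulation** [M1, Theorem 10.6]. Every manifold, with or without boundary, has a locally finite triangulation whose closed simplices are smoothly embedded. All our triangulations are of this kind.
- **Simplicial approximation** [M2, Theorem 16.5 and Lemma 14.2]. Let $f$ be a continuous map between simplicial complexes, finite or not. After subdividing the domain, there is a simplicial map $g$ such that each $g(p)$ lies in the smallest closed simplex containing $f(p)$.
- **Whitney approximation** [L, Theorem 6.21]. Let $W$ be a manifold, possibly with boundary, and let $F:W\to\mathbb R^N$ and $\varepsilon:W\to(0,\infty)$ be continuous. There is a smooth $G$ with $|G-F|<\varepsilon$. If $F|_{\partial W}$ is smooth, one can take $G=F$ on $\partial W$.

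We write $X^d$ for the $d$-skeleton of a triangulated manifold, empty for $d<0$, and $\sigma^\circ$ for the interior of a simplex $\sigma$. An orientation of a point is a sign.

**Dimension.** The condition $\dim Z\le d$ is preserved by subsets, countable unions and smooth images. It implies $\dim(\mathbb R\times Z)\le d+1$. If $Z\subset\mathbb R^{d+1}$, it implies that $Z$ has measure zero. It also implies that $Z\cap S$ has dimension at most $d$ in any embedded submanifold $S$: use the retraction of a tubular neighborhood onto $S$.

**Limit sets.** Let $f:M\to X$ be continuous with precompact image. The description by sequences shows that $\operatorname{Bd}f$ is compact, and that $\operatorname{Bd}(\phi f)=\phi(\operatorname{Bd}f)$ for continuous $\phi:X\to X'$. It also shows that $f^{-1}(X\setminus U)$ is compact for every open $U\supset\operatorname{Bd}f$.

**Orientation classes.** For a compact subset $K$ of an oriented $k$-manifold $M$, there is a unique class $\mu_K\in H_k(M,M\setminus K)$ giving the local orientation at each point of $K$ [H, Lemma 3.27]. For $f$ and $U$ as above, put
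$$[f]_U=f_*\mu_K\in H_k(X,U),\qquad K=f^{-1}(X\setminus U).$$

In any triangulation, $\mu_K$ is represented by the sum $M_K$ of the oriented top-dimensional closed simplices that meet $K$. Use the same notation for a compact set $K$ in an oriented manifold $W$ with boundary. Interior faces that meet $K$ cancel in pairs, so
$$\partial(W_K)\equiv(\partial W)_K\quad\text{modulo chains in }W\setminus K.\tag{1}$$
For an equivalence $F$ between $f_0$ and $f_1$, take $K=F^{-1}(X\setminus U)$ and push (1) forward. This gives
$$[f_0]_U=[f_1]_U\quad\text{for every open }U\supset\operatorname{Bd}F.\tag{2}$$
Only the continuity of $F$ is used here.

## 3. Two lemmas

We may allow pseudocycles and equivalences to be merely continuous maps, keeping their domains smooth and the meaning of dimension unchanged. Cylinders and gluing along collars show that this also gives an equivalence relation and a group.

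**Lemma 1.** *The continuous and smooth definitions give the same group $\mathcal H_k(X)$.*

*Proof.* Embed $X$ as a closed submanifold of $\mathbb R^N$, and let $\pi:T\to X$ be a smooth retraction of an open neighborhood. Let $F:W\to X$ be a continuous pseudocycle, or a continuous equivalence between smooth pseudocycles.

Choose $\varepsilon_0>0$ such that the closed $\varepsilon_0$-neighborhood of $\overline{F(W)}$ lies in $T$. Choose a continuous $\varepsilon:W\to(0,\varepsilon_0]$ tending to zero at infinity, and let $G$ be the Whitney approximation. The homotopy
$$H(t,p)=\pi\big((1-t)F(p)+tG(p)\big)$$
has precompact image. Since $\varepsilon$ tends to zero, $\operatorname{Bd}H=\operatorname{Bd}(\pi G)=\operatorname{Bd}F$.

In the first case, $H$ is an equivalence from $F$ to the smooth pseudocycle $\pi G$. In the second, $\pi G$ is a smooth equivalence with the same boundary values as $F$. ∎

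From now on, pseudocycles and equivalences need only be continuous. Fix a triangulation of $X$.

**Lemma 2 (rounding).** *Let $B\subset X$ be compact with $\dim B\le d$. There are an open set $U\supset B$ and a homotopy $h:I\times X\to X$ from the identity to a map $r$ such that*
$$r(U)\subset X^d,\qquad \dim h(I\times B)\le d+1.$$
*Consequently, $H_k(X)\to H_k(X,U)$ is injective for $k>d$.*

*Proof.* If $B=\emptyset$, take $U=\emptyset$ and the constant homotopy. So assume $d\ge0$.

Write $x_v$ for the barycentric coordinate of $x\in X$ at the vertex $v$. Given weights $a_v>0$, say that $v$ *leads at $x$* if $a_vx_v=\max_u a_ux_u$. In that case $x_v>0$.

We first choose the weights so that at most $d+1$ vertices lead at any point of $B$. Suppose that distinct vertices $v_0,\dots,v_{d+1}$ lead at $x\in B\cap\sigma^\circ$. They are vertices of $\sigma$, and
$$\left(\frac{a_{v_1}}{a_{v_0}},\dots,\frac{a_{v_{d+1}}}{a_{v_0}}\right)=\left(\frac{x_{v_0}}{x_{v_1}},\dots,\frac{x_{v_0}}{x_{v_{d+1}}}\right).$$
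The right side is a smooth function of $x\in\sigma^\circ$, so its values on $B\cap\sigma^\circ$ form a null set in $\mathbb R^{d+1}$. Only finitely many simplices meet $B$. By Fubini's theorem, almost every choice of weights on their vertices therefore works. Give all other vertices weight $1$.

Let $m(x)$ be the largest of the numbers $a_vx_v$, and let $m'(x)$ be the $(d+2)$-nd largest, counting repetitions and padding with zeros. These functions are continuous, and $m>m'$ on $B$. By compactness, there is $\delta>0$ such that
$$U=\{x:m(x)-m'(x)>\delta\}$$
contains $B$.

We now erase the coordinates that are far from leading. Choose a smooth $\chi:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[\delta,\infty)$. Put
$$\rho_v(x)=x_v\prod_u\chi(a_ux_u-a_vx_v),\qquad r(x)=\frac{\sum_v\rho_v(x)\,v}{\sum_v\rho_v(x)}.$$
A factor with $x_u=0$ equals $1$, so the product is finite. Also $\rho_v(x)=0$ if $x_v=0$, and $\rho_v(x)=x_v>0$ if $v$ leads at $x$. Thus $r$ is well defined and maps each closed simplex smoothly into itself.

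The homotopy $h(t,x)=(1-t)x+t\,r(x)$ is therefore continuous, and smooth on each $I\times\sigma$. Splitting $B$ into the sets $B\cap\sigma^\circ$ gives $\dim h(I\times B)\le d+1$.

If $x\in U$ and $\rho_v(x)\ne0$, then $a_vx_v>m(x)-\delta>m'(x)$. At most $d+1$ vertices satisfy this inequality, so $r(x)\in X^d$.

Finally, the inclusion $U\to X$ is homotopic to a map into $X^d$. It thus induces zero on $H_k$ for $k>d$. The last assertion follows from the exact sequence of $(X,U)$. ∎

## 4. Proof of the theorem

Call a $k$-pseudocycle $g:M\to X$ *normal* if there are finitely many disjoint open sets $D_i\subset M$, its *sheets*, such that:

1. $g$ maps each $D_i$ diffeomorphically onto an open $k$-simplex $\sigma_i^\circ$ of $X$;
2. $g$ maps the complement of $D=\bigcup_iD_i$ into $X^{k-1}$;
3. the simplicial chain $c(g)=\sum_i\sigma_i$, with $\sigma_i$ oriented by $D_i$, is a cycle.

The sheets are the components of $g^{-1}(X\setminus X^{k-1})$, so $c(g)$ depends only on $g$. We will show that
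$$\Phi[f]=[c(g)],\qquad g\text{ any normal pseudocycle equivalent to }f,$$
defines a natural isomorphism.

### Step 1. Every pseudocycle is equivalent to a normal one

Let $f:M\to X$ be a $k$-pseudocycle. Apply Lemma 2 with $B=\operatorname{Bd}f$ and $d=k-2$. The map $(t,p)\mapsto h(t,f(p))$ has precompact image, and its limit set $h(I\times B)$ has dimension at most $k-1$. It is therefore an equivalence from $f$ to $rf$. The set $K=f^{-1}(X\setminus U)$ is compact, and
$$rf(M\setminus K)\subset X^{k-2}.$$

Triangulate $M$ and, after subdividing, let $g$ be a simplicial approximation to $rf$. The straight-line homotopy from $rf$ to $g$ keeps the image of each $p$ in the smallest closed simplex containing $rf(p)$. Hence it has precompact image and maps $I\times(M\setminus K)$ into $X^{k-2}$. Its limit set thus lies in $X^{k-2}$, and $g$ is a pseudocycle equivalent to $f$.

Take as sheets the interiors of the $k$-simplices of $M$ on which $g$ is injective. These simplices all meet $K$, so there are finitely many. Conditions 1 and 2 hold because $g$ is simplicial. Moreover, $c(g)=g_\#M_K$. By (1), $\partial M_K$ lies in $M\setminus K$. So $\partial c(g)$ is a simplicial $(k-1)$-chain in $X^{k-2}$, and is zero.

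### Step 2. The map $\Phi$ is well defined and natural

*Claim. Let $\phi:X\to X'$ be a smooth map of triangulated manifolds. If $g$ and $g'$ are normal $k$-pseudocycles in $X$ and $X'$, and $\phi g$ is equivalent to $g'$, then $\phi_*[c(g)]=[c(g')]$.*

Put
$$A=\operatorname{Bd}g\cup\big(\overline{g(M)}\cap X^{k-1}\big).$$
This set is compact, has dimension at most $k-1$, and contains each $\partial\sigma_i$.

For any open $V\supset A$, the compact set $K=g^{-1}(X\setminus V)$ lies in $D$. Hence $\mu_K$ is the sum of the orientation classes of the pairs $(D_i,D_i\setminus K)$. The map $g$ identifies such a pair with $(\sigma_i^\circ,\sigma_i^\circ\cap V)$, whose orientation class maps to $[\sigma_i]\in H_k(X,V)$. Therefore
$$[g]_V\ \text{ is the image of }[c(g)]\text{ in }H_k(X,V).\tag{3}$$

Define $A'$ in the same way for $g'$, and let $F$ be an equivalence from $\phi g$ to $g'$. Apply Lemma 2 in $X'$ with
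$$B=\phi(A)\cup A'\cup\operatorname{Bd}F,\qquad d=k-1.$$
We obtain an open $U\supset B$ for which $j:H_k(X')\to H_k(X',U)$ is injective. By (3) and (2),
$$j\,\phi_*[c(g)]=\phi_*[g]_{\phi^{-1}(U)}=[\phi g]_U=[g']_U=j\,[c(g')].$$
This proves the claim.

Taking $\phi=\mathrm{id}$ shows that $\Phi$ is well defined and independent of the triangulation. The general case shows that it is natural. It is additive because $c(g_0\sqcup g_1)=c(g_0)+c(g_1)$.

### Gluing

The last two steps use the same operation. Let $F:W\to X$ be a continuous map with precompact image from an oriented manifold with boundary. Suppose that $F$ maps each of finitely many components of $\partial W$ diffeomorphically onto an open simplex. Suppose also that these simplices, with the induced orientations, sum to zero.

The components can then be paired so that partners $E,E'$ lie over the same simplex with opposite orientations. Glue each pair by $(F|_{E'})^{-1}\circ F|_E$, using collars for the smooth structure. The result is an oriented manifold whose boundary consists of the remaining components of $\partial W$. The map $F$ descends continuously. Its image and limit set do not change, because the quotient map is proper and onto.

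We also need a manifold associated with a simplicial $n$-chain $b$. Write $b$ as a sum of oriented simplices, allowing repetitions. Let $P(b)$ be the disjoint union of these simplices, with all faces of dimension at most $n-2$ removed. This is an oriented $n$-manifold with boundary. Its obvious map to $X$ has precompact image and limit set in $X^{n-2}$. Its boundary components are the open $(n-1)$-faces, whose oriented images sum to $\partial b$.

### Step 3. The map $\Phi$ is surjective

Let $z$ be a simplicial $k$-cycle. Since $\partial z=0$, we can glue all the boundary components of $P(z)$ in pairs. The result is a normal pseudocycle $g$ with $c(g)=z$.

### Step 4. The map $\Phi$ is injective

Let $g:M\to X$ be normal with $[c(g)]=0$. Choose a simplicial $(k+1)$-chain $b$ with $c(g)+\partial b=0$. Consider the open subset
$$C=\big([0,1)\times M\big)\cup\big(\{1\}\times D\big)$$
of $I\times M$, mapped to $X$ by $(t,p)\mapsto g(p)$. Its oriented boundary is $\bigsqcup_iD_i-M$.

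The limit set of this map lies in $\operatorname{Bd}g\cup X^{k-1}$. Indeed, suppose that $(t_n,p_n)$ has no convergent subsequence in $C$. Then either $(p_n)$ has no convergent subsequence in $M$, or a subsequence of $(p_n)$ converges to a point of $M\setminus D$, which $g$ maps into $X^{k-1}$.

In $C\sqcup P(b)$, the components $\{1\}\times D_i$ and the boundary components of $P(b)$ lie over oriented simplices with sum $c(g)+\partial b=0$. Glue them in pairs. We obtain an oriented manifold with boundary $-M$ and a map to $X$ extending $g$. This map has precompact image and limit set in $\operatorname{Bd}g\cup X^{k-1}$, a set of dimension at most $k-1$. It is an equivalence from $g$ to the empty pseudocycle.

Thus $\Phi$ is a natural isomorphism, and $\Psi=\Phi^{-1}$ is natural as well. ∎

## 5. Remarks

**The isomorphism is the usual one.** If $M$ is closed, oriented and triangulated, then $\mathrm{id}_M$ is normal and $c(\mathrm{id}_M)$ is the fundamental cycle. Naturality gives $\Phi[f]=f_*[M]$ for every smooth $f:M\to X$. In general, the class that Zinger assigns to a pseudocycle $g$ maps to $[g]_U$ for arbitrarily small, and hence all, open $U\supset\operatorname{Bd}g$. For normal $g$, (3) and Lemma 2 applied to $A$ show that his class is $[c(g)]$.

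**Targets with boundary.** A smooth homotopy $\phi_t$ gives the equivalence $(t,p)\mapsto\phi_t(f(p))$, so $\mathcal H_*$ is invariant under smooth homotopy. The inclusion of the interior of a manifold with boundary is a smooth homotopy equivalence. The theorem therefore holds for such targets too.

## References

[CZ] S. Cattalani and A. Zinger, *Pseudocycles for Borel–Moore homology*, arXiv:2209.10036.

[FF] H. Federer and W. Fleming, *Normal and integral currents*, Ann. of Math. 72 (1960), 458–520.

[H] A. Hatcher, *Algebraic Topology*, Cambridge University Press, 2002.

[K] P. Kahn, *Pseudohomology and homology*, arXiv:math/0111223.

[L] J. M. Lee, *Introduction to Smooth Manifolds*, 2nd ed., Springer, 2013.

[MS] D. McDuff and D. Salamon, *J-holomorphic Curves and Quantum Cohomology*, University Lecture Series 6, AMS, 1994.

[M1] J. Munkres, *Elementary Differential Topology*, revised ed., Princeton University Press, 1966.

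[M2] J. Munkres, *Elements of Algebraic Topology*, Addison-Wesley, 1984.

[RT] Y. Ruan and G. Tian, *A mathematical theory of quantum cohomology*, J. Differential Geom. 42 (1995), 259–367.

[S] M. Schwarz, *Equivalences for Morse homology*, arXiv:math/9905152.

[Z] A. Zinger, *Pseudocycles and integral homology*, Trans. Amer. Math. Soc. 360 (2008), 2741–2765; arXiv:math/0605535.
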